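\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\def\Aff{\operatorname{Aff}}
\def\dist{\operatorname{dist}}
\def\den{\operatorname{den}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\TT{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Critical KMS states for integer matrices]{The critical KMS simplex of the Exel crossed product associated to an integer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer matrix $A$ with nonzero determinant gives an Exel crossed product of $C(\T^d)$ and a Toeplitz extension, whose KMS states were computed by Laca, Raeburn and Ramagge when $A$ is a dilation matrix. We identify the simplex of KMS states at the critical inverse temperature $\log|\det A|$ for every $A$. Up to affine homeomorphism, it records exactly two things: the simplex contributed by the eigenvalues which are roots of unity, and whether any other eigenvalue is an algebraic unit. The proof rests on a relative version of the uniqueness of the Poulsen simplex. We also show that every critical state is a limit of supercritical ones, and find those which are limits of pure phases.
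\end{abstract}

\maketitle

\section{Introduction}

The equilibrium states of a $C^*$-dynamical system are usually easiest to find at low temperatures, where they can be built from a convergent partition function. At the critical temperature the partition function diverges, and much of what is known there takes the form of criteria for uniqueness. Here we study a family of systems in which uniqueness can fail, and find the shape of the simplex that appears instead.

Let $A\in M_d(\Z)$ have $N:=|\det A|\neq0$, and put $B:=A^t$ and $\beta_c:=\log N$. The covering of $\T^d$ induced by $A$ has an Exel crossed product $\OO(M_L)$ and a Toeplitz algebra $\TT(M_L)$, and the gauge action gives both a dynamics $\sigma$. Laca, Raeburn and Ramagge \cite[Theorem~1.1]{lrr} proved that $(\TT(M_L),\sigma)$ has no KMS$_\beta$ states for $\beta<\beta_c$, and that for $\beta>\beta_c$ the KMS$_\beta$ states $\psi_{\beta,\mu}$ are parametrised by the probability measures $\mu\in P(\T^d)$. At $\beta_c$ their theorem assumes that $A$ is a dilation matrix, and then there is one state. In \cite[\S7.1]{lrr} they show that there can be more, and ask whether every KMS$_{\beta_c}$ state is a limit of KMS$_\beta$ states.

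We remove the hypothesis on $A$. Write $K_A$ for the simplex of KMS$_{\beta_c}$ states of $(\TT(M_L),\sigma)$. Factor the characteristic polynomial of $A$ over $\Z$ as $\chi_0\chi_1\chi_2$, with monic factors, where the roots of $\chi_0$ are roots of unity, the roots of $\chi_1$ are algebraic units but not roots of unity, and the roots of $\chi_2$ are not units. Set
\[
\Lambda:=\Z^d\cap\ker(\chi_0\chi_1)(B),\qquad \Lambda_0:=\Z^d\cap\ker\chi_0(B).
\]
The matrix $B$ restricts to automorphisms of these groups, and we write $T$ and $S$ for the dual automorphisms of the tori $Y:=\widehat\Lambda$ and $Z:=\widehat{\Lambda}_0$. Thus $C(Z)\subset C(Y)\subset C(\T^d)$. Let $X$ be the full shift $\{0,1\}^\Z$, write $M(\cdot)$ for the simplex of invariant probability measures of a system, and use $\cong$ for affine homeomorphism of simplices.

\begin{thm}\label{main}
Suppose that $A\in M_d(\Z)$ has nonzero determinant.

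\smallskip
\textnormal{(a)} Restriction to $C(Y)$ is an affine homeomorphism of $K_A$ onto $M(Y)$.

\smallskip
\textnormal{(b)} If $\chi_1=1$, then $K_A\cong M(Z)$. If $\chi_1\neq1$, then $K_A\cong M(Z\times X)$.

\smallskip
\textnormal{(c)} Let $A'$ be another nonsingular integer matrix, of any size. Then $K_A\cong K_{A'}$ if and only if $M(Z)\cong M(Z')$ and the polynomials $\chi_1,\chi_1'$ are both constant or both nonconstant.

\smallskip
\textnormal{(d)} The simplex $K_A$ is a point if and only if $\chi_0=\chi_1=1$; it is the Poulsen simplex if and only if $\chi_0=1\neq\chi_1$; and it is a Bauer simplex if and only if $\chi_1=1$ and $S$ has finite order.

\smallskip
\textnormal{(e)} Every $\phi\in K_A$ equals $\lim_{\beta\downarrow\beta_c}\psi_{\beta,\mu}$ for some $\mu\in P(\T^d)$. One can take $\mu$ to be a point mass if and only if $\phi|_{C(Z)}$ is an ergodic measure. The limit exists for every $\mu$ if and only if $\chi_1=1$.
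\end{thm}

Since $K_A$ is also the set of all KMS states of $(\OO(M_L),\sigma)$ \cite[Proposition~5.1 and Lemma~5.2]{lrr}, the theorem describes those too. Part (e) answers the question of \cite{lrr}, and shows that every extreme critical state is a limit of extreme KMS$_\beta$ states. Parts (b) and (c) say that $K_A$ forgets the values and the number of the roots of $\chi_1$, and also the way in which $Y$ is glued over $Z$, which need not be a direct factor. When $S$ has finite order the answer is purely topological. Let $\PP$ denote the Poulsen simplex, and $\Aff K$ the space of continuous affine functions on $K$.

\begin{cor}\label{orbifold}
Suppose that every eigenvalue of $A$ which is a root of unity is semisimple, and let $\Omega$ be the orbit space $Z/\langle S\rangle$. Then $\Aff K_A$ is $C(\Omega,\R)$ if $\chi_1=1$, and is $C(\Omega,\Aff\PP)$ if $\chi_1\neq1$. For such matrices, the homeomorphism type of $\Omega$ and the alternative $\chi_1=1$ or $\chi_1\neq1$ form a complete invariant of $K_A$.
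\end{cor}

When $S$ has infinite order we describe the extreme points of $M(Z)$ explicitly, but we do not have a general criterion on the matrices for $M(Z)\cong M(Z')$. We settle this for $d=2$, where exactly ten simplices occur. We also show that no criterion in terms of Jordan forms can exist: a single rational conjugacy class in $M_4(\Z)$ gives infinitely many simplices.

We fix notation in \S\ref{sec-not} and prove (a) in \S\ref{sec-crit}. The main work is in \S\ref{sec-poulsen}, where we introduce Poulsen extensions of a simplex and prove that they are unique, and in \S\ref{sec-spec}, where we show that specification along the fibres of a factor map produces one. We analyse $M(Z)$ in \S\ref{sec-roots}, prove (b)--(d) in \S\ref{sec-class} and (e) in \S\ref{sec-limits}, and finish with the examples in \S\ref{sec-ex}.

Part (a) is the elementary part of the theorem. Its case $N=1$ is \cite[Proposition~10.4]{lrr}, and it could be derived from the general theory of Laca and Neshveyev \cite{ln}. Later work on local homeomorphisms \cite{ahr} and on right LCM semigroups \cite{abls,blrs,ns} gives existence results and uniqueness criteria at critical temperatures in much greater generality; as far as we know, it does not determine the affine type of $K_A$. The torus $Y$ appears in Krzy\.zewski's work on exact endomorphisms \cite{krz} (see also \cite{leu}). When $\chi_0=1\neq\chi_1$, it is known that $M(Y)$ is the Poulsen simplex, by Marcus's theorem on periodic measures \cite{mar} and the uniqueness theorem of Lindenstrauss, Olsen and Sternfeld \cite{los}. For general toral automorphisms, the closest result we know is Yaari's theorem that finitely supported measures are dense \cite{yaa}. Our Theorem~\ref{unique} extends the uniqueness theorem of \cite{los} from a point to an arbitrary base simplex. Its back-and-forth proof is modelled on the Fra\"iss\'e-theoretic arguments in \cite{ks,kk}.

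\section{Notation and conventions}\label{sec-not}

\subsection{The algebras}
By \cite[\S3]{lrr}, $\TT(M_L)$ is the universal $C^*$-algebra generated by a unitary representation $u$ of $\Z^d$ and an isometry $v$ such that $vu_m=u_{Bm}v$, and such that $v^*u_mv$ is $u_{B^{-1}m}$ for $m\in B\Z^d$ and $0$ otherwise. The $u_m$ generate $C(\T^d)$, and the elements $u_mv^kv^{*l}u_n^*$ span a dense subspace. The quotient $\OO(M_L)$ is obtained by imposing $\sum_{n\in\Sigma}u_nvv^*u_n^*=1$, where $\Sigma$ is a set of representatives for $\Z^d/B\Z^d$. The dynamics fixes each $u_m$ and satisfies $\sigma_t(v)=e^{it}v$. As in \cite{lrr}, a KMS$_0$ state is a $\sigma$-invariant trace.

We use three results from \cite{lrr}. First, for $\beta\geq\beta_c$, a state $\phi$ is KMS$_\beta$ if and only if
\begin{equation}\label{kms}
\phi(u_mv^kv^{*l}u_n^*)=\begin{cases}e^{-k\beta}\phi(u_{B^{-k}(m-n)})&\text{if $k=l$ and $m-n\in B^k\Z^d$}\\0&\text{otherwise}\end{cases}
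\end{equation}
\cite[Proposition~4.1]{lrr}; when $\beta=0$, the vanishing for $k\neq l$ comes from $\sigma$-invariance. Second, every KMS$_{\beta_c}$ state factors through $\OO(M_L)$ \cite[Lemma~5.2]{lrr}. Third, for $\beta>\beta_c$ and $r:=Ne^{-\beta}$, the KMS$_\beta$ state $\psi_{\beta,\mu}$ satisfies
\begin{equation}\label{psi}
\psi_{\beta,\mu}(u_m)=(1-r)\sum_{\{j\geq0\,:\,m\in B^j\Z^d\}}r^j\,\widehat\mu(B^{-j}m)
\end{equation}
\cite[Proposition~6.1]{lrr}. Here $\widehat\mu(m):=\int\langle m,x\rangle\,d\mu(x)$. We write tori additively, and $\lambda_C$ is the Haar probability measure on a coset $C$ of a closed subgroup.

\subsection{Simplices}
A simplex $K$ is always a nonempty metrisable Choquet simplex, and $\partial K$ is its set of extreme points. It is \emph{Bauer} if $\partial K$ is closed. It is \emph{Poulsen} if $\partial K$ is dense and $K$ is not a point. The real Banach space $\Aff K$ has state space $K$, so unital linear isometries between such spaces, when surjective, correspond to affine homeomorphisms. We need Edwards' separation theorem \cite[Theorem~II.3.10]{alf}: if $a\leq b$ are bounded functions on a simplex $K$, with $a$ convex and upper semicontinuous and $b$ concave and lower semicontinuous, then there exists $g\in\Aff K$ with $a\leq g\leq b$.

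\subsection{Invariant measures}
A \emph{system} is a homeomorphism $T$ of a compact metric space $Y$. We write $E_nf:=n^{-1}\sum_{j=0}^{n-1}f\circ T^j$, and call $n^{-1}\sum_{j=0}^{n-1}\delta_{T^jy}$ the $n$th empirical measure of $y$. The set $M(Y)$ is a simplex whose extreme points are the ergodic measures, and the functions $\mu\mapsto\mu(f)$ with $f\in C(Y,\R)$ are dense in $\Aff M(Y)$. A nonempty closed invariant set $C$ gives a closed face $M(C)$. A factor map $q:Y\to Z$ induces a surjection $q_*:M(Y)\to M(Z)$, which maps $\partial M(Y)$ onto $\partial M(Z)$.

\section{KMS states at the critical inverse temperature}\label{sec-crit}

The following proposition contains Theorem~\ref{main}(a).

\begin{prop}\label{crit}
For each $\nu\in M(Y)$ there is a unique $\phi_\nu\in K_A$ such that $\phi_\nu(u_m)=\widehat\nu(m)$ for $m\in\Lambda$ and $\phi_\nu(u_m)=0$ for $m\notin\Lambda$. The map $\nu\mapsto\phi_\nu$ is an affine homeomorphism onto $K_A$.

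If $\mu\in P(\T^d)$ has image $\bar\mu$ on $Y$, then $\psi_{\beta,\mu}$ converges as $\beta\downarrow\beta_c$ if and only if $n^{-1}\sum_{j=0}^{n-1}T_*^{-j}\bar\mu$ converges to some $\nu$. In that case the limit is $\phi_\nu$.
\end{prop}

We need a lemma which is essentially in \cite{krz}.

\begin{lemma}\label{core}
We have $\bigcap_{j\geq0}B^j\Z^d=\Lambda$.
\end{lemma}

\begin{proof}
The polynomial $\chi_0\chi_1$ has constant term $\pm1$, so $\Lambda\subset B\Lambda$, and hence $\Lambda$ lies in the intersection. Since $B$ is injective, it restricts to an automorphism of the intersection, which is a free abelian group. The characteristic polynomial of this restriction divides that of $A$, and its roots are units. So it divides $\chi_0\chi_1$, and the Cayley--Hamilton theorem gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Let $\phi\in K_A$. Since $\phi$ factors through $\OO(M_L)$, we have $\phi(u_m)=\sum_{n\in\Sigma}\phi(u_{m+n}vv^*u_n^*)$. By \eqref{kms}, this is $\phi(u_{B^{-1}m})$ if $m\in B\Z^d$ and $0$ otherwise. Iterating and using Lemma~\ref{core}, we find that $\phi(u_m)=0$ for $m\notin\Lambda$, and that $\phi|_{C(Y)}$ is an invariant measure. By \eqref{kms}, this measure determines $\phi$.

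Now take $\mu\in P(\T^d)$. For $m\notin\Lambda$ the sum in \eqref{psi} is finite, so $\psi_{\beta,\mu}(u_m)\to0$ as $\beta\downarrow\beta_c$. For $m\in\Lambda$, \eqref{psi} is an Abel mean of the bounded sequence $(T_*^{-j}\bar\mu)^\wedge(m)$. For bounded sequences, Abel and Ces\`aro convergence are equivalent and give the same limit \cite[Chapter~VII]{har}. So the numbers $\psi_{\beta,\mu}(u_m)$ all converge if and only if the averages of the $T^{-j}_*\bar\mu$ do. In that case \eqref{kms} shows that $\psi_{\beta,\mu}$ converges to a KMS$_{\beta_c}$ state with the values required of $\phi_\nu$.

Every $\nu\in M(Y)$ is $\bar\mu$ for some $\mu$, so $\phi_\nu$ exists. Thus restriction is a continuous affine bijection between the compact sets $K_A$ and $M(Y)$.
\end{proof}

\section{Poulsen extensions}\label{sec-poulsen}

Let $\pi:K\to\Delta$ be a continuous affine surjection between simplices. A subset of $K$ is \emph{full} if it meets every fibre of $\pi$. For $f\in\Aff K$ and $\nu\in\Delta$ we put
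\[
f^\sharp(\nu):=\max\{f(\mu):\pi(\mu)=\nu\}.
\]
(For the relation between such functions and openness of $\pi$, see \cite[Appendix~A]{iba}.) We call $\pi$ a \emph{Poulsen extension} of $\Delta$ if
\begin{itemize}
\item[(P1)] $f^\sharp\in\Aff\Delta$ for every $f\in\Aff K$,
\item[(P2)] every full open convex subset of $K$ contains a full closed face, and
\item[(P3)] $K$ has two disjoint full closed faces.
\end{itemize}
When $\Delta$ is a point, these conditions say exactly that $K$ is Poulsen.

\begin{thm}\label{unique}
If $\pi:K\to\Delta$ and $\pi':K'\to\Delta$ are Poulsen extensions, then there is an affine homeomorphism $\theta:K'\to K$ such that $\pi\circ\theta=\pi'$.
\end{thm}

The proof uses three lemmas, in which $\pi$ and $\pi'$ are as in the theorem.

\begin{lemma}\label{disjoint}
Full open convex sets $U_1,\dots,U_n\subset K$ contain pairwise disjoint full closed faces $F_i\subset U_i$.
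\end{lemma}

\begin{proof}
Let $F,F'$ be the faces in (P3), and suppose that $F_1,\dots,F_{i-1}$ have been chosen disjoint from $F$. The complement of a face is convex, so $U:=U_i\setminus(F\cup F_1\cup\dots\cup F_{i-1})$ is open and convex. Given $\nu$, choose $\mu\in U_i$, $\rho\in F$ and $\rho'\in F'$ over $\nu$. For small $t>0$ the point $(1-2t)\mu+t\rho+t\rho'$ lies in $U_i$. It is not in $F$ because $\rho'$ is not, and it is not in any $F_j$ because $\rho$ is not. Thus $U$ is full, and (P2) gives $F_i\subset U$.
\end{proof}

\begin{lemma}\label{interp}
Let $a$ be a maximum and $b$ a minimum of finitely many elements of $\Aff K$, with $a\leq b$. Suppose that $(h_i)$ and $(k_j)$ are finite families in $\Aff K$ such that the sets $\{h_i<b\}$ and $\{a<k_j\}$ are full. Then there exists $g\in\Aff K$ such that $a\leq g\leq b$ and all the sets $\{h_i\leq g\}$ and $\{g\leq k_j\}$ are full.
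\end{lemma}

\begin{proof}
The given sets are open and convex, so they contain pairwise disjoint full closed faces $F_i$ and $G_j$, respectively. Let $c$ exceed the norms of $a$, $b$ and all the $h_i$ and $k_j$. Let $\tilde h_i$ be $h_i$ on $F_i$ and $-c$ elsewhere, and let $\tilde k_j$ be $k_j$ on $G_j$ and $c$ elsewhere. Because $F_i$ and $G_j$ are closed faces, $\tilde h_i$ is convex and upper semicontinuous, and $\tilde k_j$ is concave and lower semicontinuous. Disjointness gives $\tilde h_i\leq\tilde k_j$, and hence $\max(a,\max_i\tilde h_i)\leq\min(b,\min_j\tilde k_j)$. Edwards' theorem provides $g$ between these two functions.
\end{proof}

For $\eps\in[0,\infty)^n$ and $t\in\R^n$, put $|t|_\eps:=\sum_i\eps_i|t_i|$. For $f\in(\Aff K)^n$ and $f'\in(\Aff K')^n$, we write $f\sim_\eps f'$ if
\[
\|(t\cdot f)^\sharp-(t\cdot f')^\sharp\|\leq|t|_\eps\quad\text{for all }t\in\R^n.
\]
The point of the next lemma is that the error in the new coordinate does not depend on the old errors.

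\begin{lemma}\label{step}
Suppose that $n\geq0$, $f\sim_\eps f'$, $g'\in\Aff K'$ and $\delta>0$. Then there exists $g\in\Aff K$ such that $(f,g)\sim_{(\eps_1+\delta,\dots,\eps_n+\delta,\delta)}(f',g')$.
\end{lemma}

\begin{proof}
Call $\mu\in K$ and $\mu'\in K'$ \emph{partners} if $\pi(\mu)=\pi'(\mu')$ and $|f_i(\mu)-f_i'(\mu')|\leq\eps_i$ for all $i$. The function $t\mapsto(t\cdot f)^\sharp(\nu)$ is the support function of the compact convex set $f(\pi^{-1}(\nu))$, and $|t|_\eps$ is the support function of $\prod_i[-\eps_i,\eps_i]$. So $f\sim_\eps f'$ implies that every point of $K$ or $K'$ has a partner.

By (P1), the functions
\[
a_t:=t\cdot f-(t\cdot f'-g')^\sharp\circ\pi-|t|_\eps,\qquad
b_t:=(t\cdot f'+g')^\sharp\circ\pi-t\cdot f+|t|_\eps
\]
belong to $\Aff K$. For partners $\mu,\mu'$ and every $t$ we have
\begin{equation}\label{sandwich}
a_t(\mu)\leq g'(\mu')\leq b_t(\mu).
\end{equation}
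Let $D\subset\R^n$ be a finite set containing $0$, to be specified later, and put $a:=\max_{t\in D}a_t$ and $b:=\min_{t\in D}b_t$. Then $a\leq b$ by \eqref{sandwich}.

If $\mu'$ maximises $t\cdot f'+g'$ on its fibre and $\mu$ is a partner, then
\[
b_t(\mu)-2|t|_\eps\leq g'(\mu')\leq b(\mu).
\]
So $\{b_t-2|t|_\eps-\delta/2<b\}$ is full. Maximising $t\cdot f'-g'$ shows in the same way that $\{a<a_t+2|t|_\eps+\delta/2\}$ is full. Apply Lemma~\ref{interp} to these sets for $t\in D$. We get $g$ such that $a_t\leq g\leq b_t$, and such that $g$ comes within $2|t|_\eps+\delta/2$ of each of $a_t$ and $b_t$ somewhere on every fibre. Hence the function
\[
\Theta(t,s):=\|(t\cdot f+sg)^\sharp-(t\cdot f'+sg')^\sharp\|-|t|_\eps
\]
satisfies $\Theta(t,\pm1)\leq\delta/2$ for $t\in D$.

Since $a_0\leq g\leq b_0$, we have $\|g\|\leq\|g'\|$. So $\Theta$ is Lipschitz for the $\ell^1$-norm, with a constant $c>0$ which does not depend on $D$. It is also positively homogeneous. Choose $D$ so that the normalisations of the vectors $(t,\pm1)$, $t\in D$, are $\delta/2c$-dense in the unit sphere of the $\ell^1$-norm. Then $\Theta\leq\delta$ on that sphere, which is the assertion.
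\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
We build sequences $f_n\in\Aff K$ and $f_n'\in\Aff K'$ by using Lemma~\ref{step} with $\delta=2^{-n}$ at the $n$th step. We prescribe $f_n'$ when $n$ is even, and, interchanging $K$ and $K'$, we prescribe $f_n$ when $n$ is odd. We can thus arrange that every tail of each sequence is dense. Adding up the errors gives
\begin{equation}\label{errors}
\Big\|\Big(\sum_i t_if_i\Big)^\sharp-\Big(\sum_i t_if_i'\Big)^\sharp\Big\|\leq\sum_i2^{1-i}|t_i|
\end{equation}
for every finitely supported $t$. Since $\|f\|=\max(\|f^\sharp\|,\|(-f)^\sharp\|)$, it follows that $\|f_i-f_j\|$ and $\|f_i'-f_j'\|$ differ by at most $2^{1-i}+2^{1-j}$. So a subsequence of $(f_n)$ converges if and only if the corresponding subsequence of $(f_n')$ does.

Let $G$ be the linear span of the subsequential limits of $(f_n,f_n')$. Then $G$ projects onto both $\Aff K$ and $\Aff K'$, and \eqref{errors} gives $f^\sharp=f'^{\,\sharp}$ for all $(f,f')\in G$. Thus $G$ is the graph of a surjective linear isometry $\Phi$ such that $\Phi(f)^\sharp=f^\sharp$. For $h\in\Aff\Delta$, the function $f=h\circ\pi$ is characterised by $f^\sharp=h$ and $(-f)^\sharp=-h$. Hence $\Phi(h\circ\pi)=h\circ\pi'$. In particular $\Phi$ is unital, and its dual gives $\theta$.
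\end{proof}

\section{Specification along the fibres}\label{sec-spec}

In this section $q:(Y,T)\to(Z,S)$ is, to begin with, any factor map of systems, and $\pi:=q_*$. We say that $q$ has \emph{fibre specification} if for every $\eps>0$ there is a gap function $\ell:\N\to\N$, with $\ell(n)/n\to0$, which has the following property. Suppose that $I_0<\dots<I_k$ are finite intervals in $\Z$ with $|I_i|\leq n$ and $\min I_i-\max I_{i-1}\geq\ell(n)$ for $i\geq1$, and that $y_0,\dots,y_k$ lie in one fibre of $q$. Then some $y$ in that fibre satisfies $\dist(T^jy,T^jy_i)\leq\eps$ for all $i$ and all $j\in I_i$.

Marcus \cite{mar} proved that if a toral automorphism has no root of unity as an eigenvalue, then its map to a point has this property (see also the formulation in \cite[\S1]{qs}).

\begin{thm}\label{spec}
Suppose that $q$ is open and has fibre specification, and that $Y$ has two disjoint closed invariant subsets which each map onto $Z$. Then $\pi:M(Y)\to M(Z)$ is a Poulsen extension.
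\end{thm}

We assume these hypotheses in the next three lemmas. For $f\in C(Y,\R)$ we write $f^\sharp$ for $(\mu\mapsto\mu(f))^\sharp$, and we put $F_n(z):=\max_{q^{-1}(z)}E_nf$. Since $q$ is open, $F_n$ is continuous.

\begin{lemma}\label{concat}
Let $f\in C(Y,\R^s)$ and $\eta>0$. For all large $n$, whenever $z\in Z$ and $y_i\in q^{-1}(S^{in}z)$ for $i\in\Z$, there exists $y\in q^{-1}(z)$ such that $|E_nf(T^{in}y)-E_nf(y_i)|\leq\eta$ for all $i$.
\end{lemma}

\begin{proof}
Choose $\eps$ so that $f$ varies by at most $\eta/2$ over distances up to $\eps$, and take $n$ with $2\|f\|\ell(n)/n\leq\eta/2$. For finitely many $i$, apply fibre specification to the points $T^{-in}y_i$ and the intervals $[in+\ell(n),(i+1)n)$. Compactness of the fibre then handles all $i$ at once.
\end{proof}

\begin{lemma}\label{affine}
For $f\in C(Y,\R)$ and $\nu\in M(Z)$ we have $f^\sharp(\nu)\leq\nu(F_n)$, and $\nu(F_n)\to f^\sharp(\nu)$ uniformly in $\nu$.
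\end{lemma}

\begin{proof}
If $\pi(\mu)=\nu$, then $\mu(f)=\mu(E_nf)\leq\nu(F_n)$. Given $\eta>0$, take $n$ as in Lemma~\ref{concat}. The set
\[
C:=\{y:E_nf(T^{in}y)\geq F_n(S^{in}q(y))-\eta\text{ for all }i\in\Z\}
\]
is closed and $T^n$-invariant, and it maps onto $Z$. So $\nu$ lifts to a $T^n$-invariant measure $\rho$ on $C$. Then $\mu:=n^{-1}\sum_{j<n}T^j_*\rho$ is an invariant measure over $\nu$, and $\mu(f)=\rho(E_nf)\geq\nu(F_n)-\eta$.
\end{proof}

\begin{lemma}\label{segments}
Suppose that $f_1,\dots,f_s\in C(Y,\R)$ and that $\{\mu:\mu(f_j)\geq0\text{ for all }j\}$ is full. Then for every $\eta>0$ and all large $n$, every fibre of $q$ contains a point $y$ such that $E_nf_j(y)\geq-\eta$ for all $j$.
\end{lemma}

\begin{proof}
Since $\eta$ is arbitrary, it suffices to obtain the bound $-3\eta$. First suppose that there is one function $f$, and fix a block length $p$ for which Lemma~\ref{concat} holds. By Lemma~\ref{affine}, $\nu(F_p)\geq0$ for all $\nu\in M(Z)$. Limits of empirical measures are invariant, so $E_{kp}F_p\geq-\eta$ throughout $Z$ for all large $k$. Hence for each $z$ there exists $0\leq h<p$ such that $k^{-1}\sum_{i<k}F_p(S^{h+ip}z)\geq-\eta$. Lemma~\ref{concat}, applied at $S^hz$, gives $y\in q^{-1}(z)$ with $E_{kp}f(T^hy)\geq-2\eta$. Taking $k=\lfloor n/p\rfloor$, we get $E_nf(y)\geq-3\eta$ for large $n$, uniformly in $z$.

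Now let $f=(f_1,\dots,f_s)$. Apply the first case to $t\cdot f$, for $t$ in a fine finite net of probability vectors. This gives a block length $p$, for which Lemma~\ref{concat} holds, such that $\max_{q^{-1}(z)}t\cdot E_pf\geq-\eta$ for every $z$ and every probability vector $t$. By the Hahn--Banach theorem, the convex hull of $E_pf(q^{-1}(z))$ meets $[-\eta,\infty)^s$. So each fibre carries a finitely supported probability measure for which every $E_pf_j$ has mean at least $-\eta$.

Given $z$, choose points $y_i\in q^{-1}(S^{ip}z)$ independently from these distributions. The vector $k^{-1}\sum_{i<k}E_pf(y_i)$ has variance at most $\|f\|^2/k$. So for some choice of the $y_i$, all its coordinates are at least $-\eta-\|f\|/\sqrt k$. Join these points using Lemma~\ref{concat}, and again take $k=\lfloor n/p\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
Lemma~\ref{affine} exhibits $f^\sharp$ as a uniform limit of continuous affine functions when $f\in C(Y,\R)$. Since $\|f^\sharp-g^\sharp\|\leq\|f-g\|$, density gives (P1). The two invariant subsets give (P3).

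For $f\in C(Y,\R^s)$, the compact convex set $\{\mu(f):\pi(\mu)=\nu\}$ has a support function which is continuous in $\nu$, by (P1). So this set varies continuously in the Hausdorff metric, and it follows that $\pi$ is open.

Now let $U$ be a full open convex set. Each point of $U$ has a compact convex neighbourhood inside $U$. As $\pi$ is open and $M(Z)$ is compact, the convex hull $D$ of finitely many of these neighbourhoods is a full compact subset of $U$. Separate each point of the compact set $M(Y)\setminus U$ from $D$ by a continuous function on $Y$. We obtain $f_1,\dots,f_s\in C(Y,\R)$ and $\eta>0$ such that
\[
D\subset\{\mu:\mu(f_j)\geq0\text{ for all }j\},\qquad\{\mu:\mu(f_j)\geq-2\eta\text{ for all }j\}\subset U.
\]
By Lemmas~\ref{segments} and~\ref{concat}, for large $n$ the closed $T^n$-invariant set
\[
C:=\{y:E_nf_j(T^{in}y)\geq-2\eta\text{ for all }i\in\Z\text{ and all }j\}
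\]
maps onto $Z$. On the closed invariant set $C':=\bigcup_{h<n}T^hC$ we have $\liminf_kE_kf_j\geq-2\eta$. By Fatou's lemma, the full closed face $M(C')$ lies in $U$. This proves (P2).
\end{proof}

The theorem applies to the projection $Z\times X\to Z$ for every system $Z$. With Theorem~\ref{unique}, this shows that $M(Z\times X)$ depends only on the simplex $M(Z)$, and not on the system. From now on $Y$ and $Z$ are again the tori of the introduction, and $q$ is dual to the inclusion $\Lambda_0\subset\Lambda$.

\begin{prop}\label{toral}
Suppose that $\chi_1\neq1$ and that $C\subset Z$ is nonempty, closed and invariant. Then $q:q^{-1}(C)\to C$ satisfies the hypotheses of Theorem~\ref{spec}, both for $T$ and for $T^{-1}$.
\end{prop}

\begin{proof}
It suffices to treat $C=Z$. The surjective homomorphism $q$ is open. Its kernel $W$ is dual to the torsion-free group $\Lambda/\Lambda_0$, on which $B$ has characteristic polynomial $\chi_1$. So $W$ is a torus, and Marcus's theorem applies to $T^{\pm1}|_W$. Using a translation-invariant metric, and writing the points of a fibre as $y_0+w_i$ with $w_i\in W$, we obtain fibre specification.

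Let $\Lambda_1:=\Z^d\cap\ker\chi_1(B)$, which is nonzero. Since $\Lambda_0\cap\Lambda_1=0$, the equivariant map $Y\to Z\times\widehat\Lambda_1$ is onto. For the two invariant sets, take the inverse images in $Y$ of $\{0\}\subset\widehat\Lambda_1$ and of the set of points of order two in $\widehat\Lambda_1$.
\end{proof}

\section{Eigenvalues which are roots of unity}\label{sec-roots}

We call a measure on $Z$ \emph{algebraic} if it has the form $n^{-1}\sum_{j<n}S_*^j\lambda_{z+V}$, where $V$ is a subtorus, possibly trivial, and $S^n(z+V)=z+V$. Part (a) of the next result is classical (compare \cite[\S6]{yaa}).

\begin{prop}\label{roots}
\textnormal{(a)} The orbit closure of each $z\in Z$ is a finite union of cosets of subtori, and carries a unique invariant measure $\nu_z$, which is algebraic. The measures $\nu_z$ are the extreme points of $M(Z)$.

\smallskip
\textnormal{(b)} Every measure in $\overline{\partial M(Z)}$ is algebraic.

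\smallskip
\textnormal{(c)} The midpoint of two distinct ergodic measures is never in $\overline{\partial M(Z)}$.

\smallskip
\textnormal{(d)} The simplex $M(Z)$ is Bauer if and only if $S$ has finite order.
\end{prop}

We use two estimates for a real polynomial $P$ of degree at most $s$ with $P(0)=0$. Let $\den P$ be the least common denominator of its coefficients, or $\infty$ if one of them is irrational. If $\den P=\infty$, then by Weyl's theorem the averages of $e^{2\pi iP(k)}$ over intervals tend to $0$ as the length grows, uniformly in the position of the interval \cite[Chapter~1, \S5]{kn}. If $\den P=h<\infty$, then Hua's estimate \cite{hua} gives $h^{-1}\sum_{k=1}^he^{2\pi iP(k)}=O_s(h^{-1/(2s)})$.

\begin{proof}[Proof of Proposition~\ref{roots}]
Write $Z=\R^s/\Z^s$, and choose $p\geq1$ such that $R:=S^p$ is unipotent. For a lift $\tilde z$ of $z$ and $m\in\Z^s$, the function $P_{m,z}(k):=m\cdot(R^k-1)\tilde z$ is a polynomial in $k$ of degree at most $s$. It is additive in $m$, and
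\[
\langle m,R^kz\rangle=\langle m,z\rangle e^{2\pi iP_{m,z}(k)}.
\]

(a) The subgroup $\Gamma:=\{m:\den P_{m,z}<\infty\}$ has torsion-free quotient, so $V:=\Gamma^\perp$ is a subtorus. Since $\Gamma$ is finitely generated, there exists $c\geq1$ such that $P_{m,z}(ck)\in\Z$ for all $m\in\Gamma$ and $k\in\Z$. So the $R^c$-orbit of $z$ lies in $z+V$. By Weyl's theorem, its averages over long intervals converge uniformly to $\lambda_{z+V}$. Hence $z+V$ is the closure of this orbit, and is uniquely ergodic for $R^c$. The first assertion follows with $n=cp$. The second holds because every ergodic measure has a generic point.

(b) Suppose that $\nu_{z_i}\to\omega$. Passing to a subsequence, we may assume that $z_i\to z$, and that for each $m$ the sequence $\den P_{m,z_i}$ is either eventually bounded or tends to $\infty$. The $m$ of the first kind form a subgroup $\Gamma$ with torsion-free quotient. Put $V:=\Gamma^\perp$, and choose $c$ such that $P_{m,z_i}(ck)\in\Z$ for all $m\in\Gamma$, $k\in\Z$ and all large $i$.

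Let $\rho_i$ be the invariant measure on the $R^c$-orbit closure of $z_i$. For $m\in\Gamma$ and large $i$ we have $\widehat\rho_i(m)=\langle m,z_i\rangle$. For $m\notin\Gamma$ the denominators of the polynomials $P_{m,z_i}(c\,\cdot)$ tend to $\infty$, so $\widehat\rho_i(m)\to0$ by the two estimates. Thus $\rho_i\to\lambda_{z+V}$, and this limit is invariant under $S^n$ for $n=cp$. Since $\nu_{z_i}=n^{-1}\sum_{j<n}S^j_*\rho_i$, the measure $\omega$ is algebraic.

(c) Suppose that $\omega=(\nu_w+\nu_{w'})/2$ is algebraic, with coset $z+V$. The orbit closure $C$ of $w$ is invariant, so $\lambda_{z+V}(C)=\omega(C)>0$. One of the finitely many cosets making up $C$ therefore meets $z+V$ in a set of positive measure. As $V$ is connected, that coset contains $z+V$. So $\omega$ is carried by $C$, and (a) gives $\omega=\nu_w$. Hence $\nu_w=\nu_{w'}$.

(d) If $S$ has finite order, then $M(Z)\cong P(Z/\langle S\rangle)$ is Bauer. Otherwise $R\neq1$, and there exists $a\in\Z^s$ such that $b:=(R-1)a$ is nonzero and fixed by $R$. Let $V$ be the circle in the direction $b$. For irrational $t$, the points $R^k(ta)=ta+ktb$ equidistribute in $ta+V$. Letting $t\to0$ shows that $p^{-1}\sum_{j<p}S^j_*\lambda_V$ is a limit of ergodic measures. This measure has no atoms and is carried by the fixed points of $S^p$, so it is not ergodic.
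\end{proof}

\section{Classification of the critical simplices}\label{sec-class}

We identify $K_A$ with $M(Y)$. The next lemma recovers the map $\pi:M(Y)\to M(Z)$ from the geometry of $M(Y)$ alone.

\begin{lemma}\label{recover}
If $\chi_1\neq1$, then the fibre of $\pi$ over each ergodic measure is a closed face which is Poulsen. For every $A$, two ergodic measures $\mu,\mu'\in M(Y)$ satisfy $\pi(\mu)=\pi(\mu')$ if and only if $(\mu+\mu')/2\in\overline{\partial M(Y)}$.
\end{lemma}

\begin{proof}
If $C$ is the orbit closure of $z$, then $M(C)=\{\nu_z\}$ and $\pi^{-1}(\nu_z)=M(q^{-1}(C))$. So the first assertion follows from Proposition~\ref{toral} and Theorem~\ref{spec}. It implies the ``only if'' part of the second, which is trivial when $\chi_1=1$. The ``if'' part follows from Proposition~\ref{roots}(c), because $\pi$ maps $\overline{\partial M(Y)}$ into $\overline{\partial M(Z)}$.
\end{proof}

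\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(b)--(d)}]
(b) If $\chi_1=1$, then $Y=Z$. Otherwise both $M(Y)$ and $M(Z\times X)$ are Poulsen extensions of $M(Z)$, and Theorem~\ref{unique} applies.

(c) The ``if'' part is clear when $\chi_1=\chi_1'=1$. In the other case we identify $M(Z)$ with $M(Z')$ and use Theorem~\ref{unique}.

Conversely, Lemma~\ref{recover} shows that an affine homeomorphism $M(Y)\to M(Y')$ preserves the equivalence relation $\pi(\mu)=\pi(\mu')$ on extreme points. This relation is equality if and only if $\chi_1=1$. So $\chi_1=1$ if and only if $\chi_1'=1$, and in that case we are done.

Suppose that $\chi_1\neq1$, and that $f\in\Aff M(Y)$ is constant on the equivalence classes. By the Krein--Milman theorem, $f$ is constant on the fibre over each ergodic measure. Hence $f$ agrees on $\partial M(Y)$ with $f^\sharp\circ\pi$, which is continuous and affine by (P1). So $f=f^\sharp\circ\pi$. Thus the functions which are constant on classes form exactly the copy of $\Aff M(Z)$ in $\Aff M(Y)$. The homeomorphism therefore induces a unital isometry of $\Aff M(Z')$ onto $\Aff M(Z)$.

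(d) A nontrivial torus has nonzero torsion points, and these have finite orbits under any automorphism. So $M(Y)$ is a point if and only if $\chi_0\chi_1=1$. If $\chi_0=1\neq\chi_1$, then $Z$ is a point and $M(Y)$ is Poulsen by Lemma~\ref{recover}. If $\chi_0\neq1$, then two ergodic measures on $Y$ have different images in $M(Z)$, and the lemma shows that $\partial M(Y)$ is not dense. Finally, if $\chi_1\neq1$, then $M(Y)$ has a closed Poulsen face and is not Bauer; if $\chi_1=1$, we use Proposition~\ref{roots}(d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{orbifold}]
The hypothesis says that $S$ has finite order, so $M(Z)\cong P(\Omega)$. This gives the case $\chi_1=1$ and, with Theorem~\ref{main}(c), the last assertion.

If $\chi_1\neq1$, give $\Omega$ the identity map. Then Theorem~\ref{unique} gives $K_A\cong M(\Omega\times X)$. Every ergodic measure on $\Omega\times X$ has the form $\delta_\omega\times\rho$. So restriction to such products embeds $\Aff M(\Omega\times X)$ isometrically and unitally in $C(\Omega,\Aff M(X))$. The range contains the elementary tensors coming from $C(\Omega,\R)\otimes C(X,\R)$, so it is everything. Finally, $M(X)\cong\PP$.
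\end{proof}

\section{Limits of supercritical states}\label{sec-limits}

By Proposition~\ref{crit}, the behaviour of $\psi_{\beta,\delta_x}$ as $\beta\downarrow\beta_c$ is governed by the empirical measures, for $T^{-1}$, of the image of $x$ in $Y$. We control these with a fibrewise version of Sigmund's construction of generic points \cite{sig}; see \cite{dw} for related lifting results.

\begin{lemma}\label{generic}
Suppose that $\chi_1\neq1$, $z\in Z$ and $\nu,\nu'\in\pi^{-1}(\nu_z)$. Then there exists $y\in q^{-1}(z)$ whose empirical measures cluster at both $\nu$ and $\nu'$, and converge if $\nu=\nu'$. The same holds for $T^{-1}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{toral}, the argument is the same for $T$ and $T^{-1}$. We work over the orbit closure $C$ of $z$, and give $P(Y)$ the Kantorovich metric. Let $\rho_k$ be $\nu$ for odd $k$ and $\nu'$ for even $k$, and let $\ell_k$ be a gap function for $\eps=2^{-k}$.

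Since $M(C)$ is a point, Lemma~\ref{segments} applies to the functions $\pm(f-\rho_k(f))$, with $f$ in any finite subset of $C(Y,\R)$. So we can choose $n_k$ such that $\ell_k(n_k)<n_k/k$, and such that every fibre over $C$ contains a point whose $n_k$th empirical measure is within $1/k$ of $\rho_k$. We call such points $k$-good.

Divide $\N$ into consecutive stages, the $k$th consisting of blocks of length $n_k$. Use so many blocks that the length of stage $k$ exceeds $k$ times the sum of $n_{k+1}$ and the lengths of all earlier stages. By fibre specification, we can choose points $y_k\in q^{-1}(z)$ inductively, with two properties. During the earlier stages, the orbit of $y_k$ stays within $2^{-k}$ of that of $y_{k-1}$. On each block of stage $k$, apart from its first $\ell_k(n_k)$ times, the orbit stays within $2^{-k}$ of the orbit of a $k$-good point in the fibre over $S^hz$, where $h$ is the first time in the block.

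The $y_k$ converge to some $y\in q^{-1}(z)$, whose orbit is within $2^{-k}$ of that of $y_k$ throughout stage $k$. So the empirical measure of $y$ on each block of stage $k$ is within $o(1)$ of $\rho_k$ as $k\to\infty$. Each stage dominates its predecessors, so both $\nu$ and $\nu'$ are cluster points. At any time, the unfinished block is a vanishing fraction of the past, so the empirical measures converge when $\nu=\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textnormal{(e)}]
We use Proposition~\ref{crit} throughout. Write $\phi=\phi_\nu$. Then $\psi_{\beta,\mu}\to\phi$ for every $\mu$ with $\bar\mu=\nu$.

If $\psi_{\beta,\delta_x}\to\phi_\nu$ and $z$ is the image of $x$ in $Z$, then Proposition~\ref{roots}(a) shows that $\pi(\nu)=\nu_z$, which is ergodic. Conversely, suppose that $\pi(\nu)=\nu_z$. Then some $y\in Y$ has empirical measures for $T^{-1}$ converging to $\nu$: take $y=z$ if $\chi_1=1$, and use Lemma~\ref{generic} otherwise. Any lift $x\in\T^d$ of $y$ satisfies $\psi_{\beta,\delta_x}\to\phi_\nu$.

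If $\chi_1=1$, then the empirical measures of every point of $Y$ converge. By dominated convergence, $\psi_{\beta,\mu}$ then converges for every $\mu$, and the limit corresponds to $\int\nu_z\,d\bar\mu(z)$. If $\chi_1\neq1$, then Lemma~\ref{generic} with $\nu\neq\nu'$ gives a point mass for which there is no limit.
\end{proof}

\section{Matrices of small size}\label{sec-ex}

\begin{prop}\label{ten}
As $A$ ranges over the nonsingular matrices in $M_2(\Z)$, exactly ten simplices $K_A$ occur. They are the simplices $P(\Omega)$, where $\Omega$ is a point, an interval, a circle, a sphere, a torus, an annulus or a M\"obius band; the Poulsen simplex; and the two simplices for $A=\pm\big(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\big)$.
\end{prop}

\begin{proof}
If $\chi_1\neq1$, then $\chi_1$ has degree two and $K_A\cong\PP$. Suppose that $\chi_1=1$. If $\dim Z\leq1$, we get the point, the circle and the interval, for example from the diagonal matrices with entries $(2,2)$, $(2,1)$ and $(2,-1)$. If $\dim Z=2$ and $A$ has finite order, then $\Omega$ is a torus for the identity, a sphere for the nontrivial rotations, and an annulus or a M\"obius band for the two conjugacy classes of reflections.

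In the remaining case, $S$ is conjugate to $(x,y)\mapsto\pm(x,y+kx)$ for some $k\geq1$, and $K_A$ is neither Bauer nor Poulsen. We show that it depends only on the sign. Let $J$ be $\T$ or $\T/\{\pm1\}$, according to the sign, and let $\lambda_j$ be the uniform measure on the one or two circles lying over $j\in J$. For irrational $j$ this is the only invariant measure over $j$. For rational $j$, the map $S$ has finite order on these circles. Their orbit space $\Omega_j$, with the image of $\lambda_j$, is a circle with Haar measure, except over the two endpoints of $\T/\{\pm1\}$, where it is an interval with Lebesgue measure.

Let $\mathcal F$ be the space of families of real functions $h\in C(J)$ and $h_j\in C(\Omega_j)$, for rational $j$, such that $h_j$ has mean $h(j)$ and the norms $\|h_j-h(j)\|$ form a null family. We give $\mathcal F$ the supremum norm, and claim that evaluation at the $\lambda_j$ and at the periodic measures is an isometry of $\Aff M(Z)$ onto $\mathcal F$. Evaluation preserves norms because these measures include all the ergodic ones. For $m\neq0$, a function $g(x)e^{2\pi imy}$ has zero average on every periodic orbit except over the finitely many $x$ with $2kmx=0$. So trigonometric polynomials map into $\mathcal F$, and hence so does $\Aff M(Z)$. Functions of $x$ alone give every $h$. By concentrating $g$ near one rational point, we can approximate any family in which $h=0$ and only one $h_j$ is nonzero. Thus the range is dense, which proves the claim.

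The space $\mathcal F$ does not depend on $k$, up to unital isometry. The claim also shows that the connected components of $\overline{\partial M(Z)}$ are $J$ and the $\Omega_j$. For the sign $+$ they are all circles, whereas for the sign $-$ three of them are intervals. So the two simplices are different.
\end{proof}

In dimension four, the simplex does remember the integer $k$.

\begin{prop}\label{infinite}
For $k\geq1$, let $A_k:=\big(\begin{smallmatrix}I&0\\kI&I\end{smallmatrix}\big)\in M_4(\Z)$. These matrices are conjugate over $\Q$, but $K_{A_k}\cong K_{A_l}$ only if $k=l$.
\end{prop}

\begin{proof}
Rescaling the last two coordinates gives the conjugacy. Here $Y=Z$, and $S(x,y)=(x,y+kx)$ for $x,y\in\T^2$. A \emph{torsion coset} is a coset $C$ of a subtorus of $\T^2$ which contains a torsion point. Let $H_C$ be the closed subgroup generated by $kC$, and put
\[
\EE_C:=\{\delta_x\times\lambda_{y+H_C}:x\in C,\ y\in\T^2\}.
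\]
These sets are compact and connected. They are pairwise disjoint, because $C$ is the coset through $x$ of the identity component of $H_C$.

If a character does not annihilate $kC$, then it annihilates $kx$ only for $x\in C$ lying in finitely many smaller torsion cosets. So the ergodic measures are those members of the $\EE_C$ for which $C$ is the smallest torsion coset containing $x$, and they are dense in each $\EE_C$. Given a convergent sequence of ergodic measures, with base points $x_i$, choose a minimal torsion coset $C$ containing infinitely many terms $x_i$. The same observation about characters shows that the limit lies in $\EE_C$. Thus $\overline{\partial M(Z)}=\bigsqcup_C\EE_C$. By Sierpi\'nski's theorem, no continuum is a countable disjoint union of two or more nonempty closed sets \cite[Theorem~6.1.27]{eng}. So the $\EE_C$ are the connected components of $\overline{\partial M(Z)}$.

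For $\omega\in\EE_C$, the invariant measures on the support of $\omega$ form a Bauer face $F(\omega)$, in which the representing measure of $\omega$ has full support. So $F(\omega)$ is the smallest closed face containing $\omega$. The maximal faces of this kind are the fibres over the points $x\in\T^2$, and they come from $\EE_{\T^2}$. Hence an affine homeomorphism $K_{A_k}\to K_{A_l}$ covers a homeomorphism $h$ of $\T^2$, which permutes the torsion cosets, and it carries $\EE_C$ onto $\EE_{h(C)}$.

Call a torsion point $x$ \emph{special} if $F(\omega)\cap F(\omega')$ is a single point whenever $C=x+V$ and $C'=x+V'$ are circles meeting only at $x$, and $\omega\in\EE_C$ and $\omega'\in\EE_{C'}$ lie over $x$. The map $h$ is a bijection between the sets of special points. With $G$ the cyclic group generated by $kx$, the face $F(\omega)\cap F(\omega')$ has
\[
[(V+G)\cap(V'+G):G]
\]
extreme points. If $kx=0$, this index is $1$. If $kx$ has order $n>1$, choose coordinates in which $kx=(1/n,1/n)$, and let $V,V'$ be the coordinate circles; then the index is $n$. So the special points are the $k^2$ solutions of $kx=0$, and $k=l$.
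\end{proof}

By Theorem~\ref{main}(c), the simplices remain distinct if we add to each $A_k$ a fixed diagonal block with no root of unity as an eigenvalue. So such infinite families occur at every critical inverse temperature $\log N$, and both with $\chi_1=1$ and with $\chi_1\neq1$.

\end{document}
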